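\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gel}{\Gamma_{\mathrm{el}}}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Vol}{Vol}

\title[Real involutions and Enriques metrics]{Real involutions and the moduli space of Ricci-flat metrics on an Enriques surface}
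\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Wei's theorem that the coarse moduli space of smooth Ricci-flat metrics on the Enriques manifold is simply connected. This space is the quotient of a wall complement by an arithmetic group. The proof rests on real involutions, the lattice counterparts of antiholomorphic involutions. One of them folds a meridian of a wall onto an arc, each of them has a fixed point off the walls, and a Euclidean algorithm shows that they generate the group. No modular forms, stacks or explicit automorphisms of Enriques surfaces are used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Wei \cite{Wei} recently proved that each component of the coarse moduli space of smooth Ricci-flat metrics on the Enriques manifold is simply connected. We give a short proof of this theorem. Once the moduli space has been described by periods, the argument uses only general position and elementary lattice theory.

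Fix a complex Enriques surface and let $E$ be its underlying smooth manifold. Write $\cR(E)$ for the space of smooth Ricci-flat metrics of volume one on $E$, with the $C^\infty$ topology. It is nonempty by Yau's theorem \cite{Yau}. The coarse moduli space is the topological quotient
$$\cM(E):=\cR(E)/\Diff(E).$$

\begin{theorem}[Main theorem]
\label{thm:main}
The space $\cM(E)$ is connected and simply connected. So is the moduli space of Ricci-flat metrics of arbitrary volume on $E$.
\end{theorem}

Simple connectivity was known earlier for the moduli space of flat metrics on a torus, by Tuschmann and Wiemeler \cite{TW}, and for that of Ricci-flat orbifold metrics on the K3 manifold, by Degen \cite{Degen}. Degen applies Armstrong's principle \cite{Armstrong}: a discontinuous action on a simply connected space has simply connected quotient if the group is generated by elements with fixed points.

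In the Enriques case the period map gives $\cM(E)\cong\Gamma\backslash\cU$, where $\Gamma$ is an arithmetic group and $\cU$ is the complement of a family of walls in a contractible domain. There are two obstacles to Degen's argument. Some walls have codimension two, so $\cU$ is not simply connected. Moreover, fixed points are useful only if they lie off the walls.

Wei first treats the subgroup of index two that preserves the orientation of the complex period plane. Bertini and Kantor involutions, Borcherds's automorphic form, a structure theorem for a ring of modular forms, and a comparison of stacks reduce its contribution to a cyclic group of order four. An automorphism found by Ohashi kills that group. A single orientation-reversing involution enters at the last step \cite[Section~5.1]{Wei}.

We work with the orientation-reversing involutions from the start, and call them \emph{real}. They remove both obstacles, for three reasons.
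\begin{enumerate}[label=(\arabic*)]
\item Each wall of codimension two has a meridian on which a real involution acts as a reflection. The image of this meridian in $\Gamma\backslash\cU$ runs along an arc and back (Proposition~\ref{prop:folding}).
\item Every real involution has a fixed point in $\cU$, because the invariant lattice of the Enriques involution contains no roots (Lemma~\ref{lem:fixed}).
\item The real involutions generate $\Gamma$ (Proposition~\ref{prop:generation}).
\end{enumerate}
The theorem follows from these by a covering space argument. We never need the fundamental group of the quotient by the subgroup of index two, and we do not recover Wei's computation of it.

Several ingredients are known, and we reprove them to keep the paper self-contained. The period description, which also gives connectedness, is derived in \cite[Section~2]{Wei} from work of Raman, and appears as a bijection in Ouyang's paper \cite[Section~2]{Ouyang}. The reduction of $\pi_1(\cU)$ to meridians follows \cite[Section~3.1]{Wei}. Lemma~\ref{lem:fixed} is a case of the realization criterion of Farb and Looijenga \cite[Theorem~1.2]{FL}; such lattice involutions are standard in the study of real Enriques surfaces \cite{DIK}. Our use of transvections goes back to Eichler and Wall; compare \cite[Proposition~3.3]{GHS}. Lemma~\ref{lem:E10} is a weak form of theorems of Vinberg and of Coble and Looijenga; see Allcock \cite{Allcock}. What we add is the folding of meridians and the generation of $\Gamma$ by real involutions.

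Section~\ref{sec:periods} sets up the lattices and the period description. Section~\ref{sec:meridians} folds the meridians, Section~\ref{sec:real} treats real involutions, and Section~\ref{sec:proof} deduces the theorem.

\section{Lattices and periods}
\label{sec:periods}

\subsection{The centralizer of the Enriques involution}
\label{subsec:lattices}

Let $U$ be the lattice with basis $e,f$, where $(e,e)=(f,f)=0$ and $(e,f)=1$. A \emph{root} is a lattice vector of square $-2$. Put
$$L:=U\oplus E_8(-1),\qquad \Lambda:=U\oplus L\oplus L,\qquad \tau(u,x,y):=(-u,y,x).$$
The universal cover $X$ of $E$ is a K3 manifold, with deck involution $\iota$. By \cite[Lemma~VIII.19.1]{BHPV} we may identify $H^2(X;\Z)$ with $\Lambda$ so that $\iota$ induces $\tau$. The $(+1)$- and $(-1)$-eigenlattices of $\tau$ are
$$M:=\{(0,x,x)\},\qquad N:=U\oplus K,\qquad\text{where }K:=\{(0,x,-x)\}.$$
Their signatures are $(1,9)$ and $(2,10)$. Both $M$ and $K$ are copies of $L(2)$, that is, of $L$ with its form doubled. In these two lattices all products are even and all squares are divisible by four. In particular, \emph{$M$ has no roots}.

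Let $\Gamma$ be the centralizer of $\tau$ in $\Orth(\Lambda)$. Let $\Gamma_U\subset\Gamma$ be the subgroup fixing the first summand $U$ pointwise.

For any even lattice $A$, define two involutions $c,s$ of $U\oplus A$. Both are the identity on $A$; the first negates $U$, and the second exchanges $e$ and $f$. For $y\in A_\Q$, the Eichler transvection $T_y$ is the isometry
\begin{equation}
\label{eq:transvection}
T_y(ae+bf+x):=\Bigl(a-(x,y)-\tfrac b2(y,y)\Bigr)e+bf+(x+by)
\end{equation}
of $(U\oplus A)_\Q$. It is integral when $y\in A$. Direct substitution gives $T_yT_{y'}=T_{y+y'}$ and $cT_yc=T_{-y}$. Hence
\begin{equation}
\label{eq:conjugate}
T_y\,c=T_{y/2}\,c\,T_{y/2}^{-1}
\end{equation}
is an involution. We also note that
\begin{equation}
\label{eq:partner}
\text{an isotropic vector of the form $ae+f+x$ equals $T_xf$.}
\end{equation}

Now take $A=L\oplus L$. The isometries $c$, $s$ and $T_y$ with $y\in K$ fix $M$ pointwise, so they lie in $\Gamma$. Let $\Gel$ be the group they generate.

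\begin{lemma}[Euclidean algorithm]
\label{lem:euclid}
If $w\in N$ has odd product with some vector of $N$, then the orbit $\Gel w$ meets $U$. Consequently:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every root of $N$ is $\Gel$-equivalent to $e-f$;
\item $\Gamma=\Gel\cdot\Gamma_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=ae+bf+x$ with $x\in K$. The hypothesis says that $a$ and $b$ are not both even, and it holds throughout the orbit. Since $s$ exchanges $a$ and $b$, we may choose $w$ in its orbit with $|b|$ nonzero and as small as possible. If $x\in bK$, then $T_{-x/b}w\in U$ and we are done.

Suppose $x\notin bK$. As $L$ is unimodular, this means $(x,K)\not\subset 2b\Z$. The lattice $L$ is spanned by primitive isotropic vectors, namely the basis $e',f'$ of its summand $U$ and the vectors $e'+f'+\alpha$ for roots $\alpha\in E_8(-1)$. So there is a primitive isotropic $u\in K$ such that the even integer $t:=(x,u)$ is not divisible by $2b$.

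Transvections do not change $b$. Since $(K,u)=2\Z$, a suitable $T_y$ changes $t$ by any given multiple of $2b$, so we may assume $0<|t|\le|b|$. Next, $T_{nu}$ replaces $a$ by $a-nt$, so we may also assume $0<a\le|t|$. Minimality, applied to $sw$, gives $a\ge|b|$. Thus $a=|b|=|t|$, and $a,b$ are both even. This is a contradiction.

For (a), a root $ae+bf+x$ has $ab$ odd because $4\mid(x,x)$. It is therefore equivalent to a root of $U$, and these are $e-f$ and $c(e-f)$.

For (b), let $\gamma\in\Gamma$. Since $(\gamma e,\gamma f)=1$, the vector $\gamma e$ is equivalent to a primitive isotropic vector of $U$, and hence to $e$. After multiplying $\gamma$ on the left by an element of $\Gel$, we have $\gamma e=e$. Then $\gamma f=T_xf$ for some $x\in K$ by \eqref{eq:partner}, and $T_{-x}\gamma\in\Gamma_U$.
\end{proof}

\subsection{The period domain and its walls}
\label{subsec:walls}

For a real quadratic space $V$ of signature $(m,n)$, the space $\Gr^+(V)$ of unoriented positive $m$-planes is the symmetric space of $\Orth(V)$. It is contractible and has dimension $mn$. The group $\Orth(\Lambda)$ acts properly discontinuously on $\Gr^+(\Lambda_\R)$.

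A $\tau$-invariant positive three-plane is the sum of a line $\ell\subset M_\R$ and a plane $P\subset N_\R$. The fixed locus of $\tau$ is thus
$$\cD:=\cD_M\times\cD_N,\qquad \cD_M:=\Gr^+(M_\R),\quad \cD_N:=\Gr^+(N_\R).$$
For each root $\delta\in\Lambda$, define the wall $Z_\delta:=\{H\in\cD\mid H\perp\delta\}$. The group $\Gamma$ preserves
$$\cU:=\cD\setminus\bigcup_\delta Z_\delta .$$

\begin{lemma}
\label{lem:walls}
The walls are locally finite. A nonempty wall $Z_\delta$ is a closed connected submanifold, of codimension two if $\delta\in N$ and of codimension three otherwise. Hence $\cU$ is open and connected.
\end{lemma}

\begin{proof}
The reflection in $\delta$ lies in $\Orth(\Lambda)$ and fixes $Z_\delta$ pointwise, so local finiteness follows from proper discontinuity. In terms of the real projections of $\delta$,
$$Z_\delta=\{\ell\mid\ell\perp\delta_M\}\times\{P\mid P\perp\delta_N\}.$$
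Here $\delta_N\ne0$, as $M$ has no roots. If $Z_\delta$ is nonempty, each nonzero projection has negative square. The second factor is then $\Gr^+$ of a space of signature $(2,9)$, and has codimension two. The first factor is $\cD_M$ if $\delta\in N$. Otherwise it is $\Gr^+$ of a space of signature $(1,8)$, and has codimension one.
\end{proof}

\subsection{The moduli space as an arithmetic quotient}
\label{subsec:moduli}

Let $\cR(X)$ be the space of Ricci-flat metrics of volume two on $X$. For $g\in\cR(X)$, let $H_g\in\Gr^+(\Lambda_\R)$ be the space of classes of self-dual harmonic forms. Diffeomorphisms act on metrics and on cohomology by push-forward. Their action on $\Lambda$ lies in the subgroup $\Orth^+(\Lambda)$ of index two that preserves the orientation of positive three-planes. This subgroup does not contain $-1$.

We quote the Torelli theorem for K3 metrics in the following form; see \cite[Section~1.2, Proposition~2.1 and Corollary~2.2]{FL} and \cite{Looijenga}.
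\begin{enumerate}[label=(T\arabic*)]
\item The map $g\mapsto H_g$ is continuous and open. Its image is the set of positive three-planes orthogonal to no root.
\item If $\gamma\in\Orth^+(\Lambda)$ and $\gamma H_g=H_{g'}$, then exactly one isometry $(X,g)\to(X,g')$ induces $\gamma$.
\end{enumerate}
We also quote a consequence of Ebin's slice theorem \cite[Theorem~8.1]{Ebin}.
\begin{enumerate}[label=(E)]
\item Let $g$ be a metric on $X$ and $W$ a neighbourhood of the identity in $\Diff(X)$. For every metric $g''$ sufficiently close to $g$, there is $\phi\in W$ with $\Isom(\phi_*g'')\subset\Isom(g)$.
\end{enumerate}

\begin{proposition}[Period description]
\label{prop:periods}
The period map induces a homeomorphism $\cM(E)\cong\Gamma\backslash\cU$.
\end{proposition}

\begin{proof}
Pullback identifies $\cR(E)$ with the space $\cR(X)^\iota$ of $\iota$-invariant metrics, whose periods lie in $\cU$. The lifts of diffeomorphisms of $E$ are the diffeomorphisms of $X$ that commute with $\iota$. It suffices to show that the continuous map $\cR(X)^\iota\to\Gamma\backslash\cU$ is open and surjective, and that its fibres are the orbits of $\Diff(E)$.

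For any $g\in\cR(X)$ with $H_g\in\cU$, let $\iota_g$ be the unique isometry of $g$ inducing $\tau$, given by (T2). Thus $g\in\cR(X)^\iota$ if and only if $\iota_g=\iota$.

\emph{Openness.} Let $H_g\in\cU$ and let $O\subset\cR(X)$ be a neighbourhood of $g$. We claim that every $H\in\cU$ near $H_g$ is the period of some $g'\in O$ with $\iota_{g'}=\iota_g$. By (T1), $H=H_{g''}$ for some $g''$ near $g$. By (E), there is $\phi$ near the identity such that $g':=\phi_*g''$ lies in $O$ and $\Isom(g')\subset\Isom(g)$. As $\phi$ acts trivially on $\Lambda$, we have $H_{g'}=H$. Finally, $\iota_{g'}$ is an isometry of $g$ inducing $\tau$, so it equals $\iota_g$. This proves the claim, and shows that $\cR(X)^\iota\to\cU$ is open.

\emph{Surjectivity.} The image in $\cU$ is nonempty and open. By (T1), any point of its closure in $\cU$ has the form $H_g$. The claim gives $g'$ with $\iota_{g'}=\iota_g$ and $H_{g'}=H_{g_1}$ for some $g_1\in\cR(X)^\iota$. By (T2), there is an isometry $\phi:(X,g')\to(X,g_1)$ acting trivially on $\Lambda$, and uniqueness gives $\phi\iota_g\phi^{-1}=\iota$. So $\phi_*g$ lies in $\cR(X)^\iota$ and has period $H_g$. The image is therefore closed, and it is all of the connected space $\cU$.

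\emph{Fibres.} A diffeomorphism commuting with $\iota$ induces an element of $\Gamma$. Conversely, let $g,g'\in\cR(X)^\iota$ and $\gamma H_g=H_{g'}$ with $\gamma\in\Gamma$. Changing the sign of $\gamma$ if necessary, we may assume $\gamma\in\Orth^+(\Lambda)$. Let $\phi:(X,g)\to(X,g')$ be the isometry inducing it. Then $\phi\iota\phi^{-1}$ is an isometry of $g'$ inducing $\tau$, so it equals $\iota$, and $\phi$ descends to $E$.
\end{proof}

\section{Folding the meridians}
\label{sec:meridians}

Let $q:\cU\to\Gamma\backslash\cU$ be the quotient map.

\begin{proposition}[Folding]
\label{prop:folding}
The homomorphism $q_*:\pi_1(\cU)\to\pi_1(\Gamma\backslash\cU)$ is trivial.
\end{proposition}

\begin{proof}
For a root $\delta\in N$, write $Z_\delta=\cD_M\times D_\delta$, and let $\cU_N$ be the complement in $\cD_N$ of all the $D_\delta$. Choose $\ell\in\cD_M$ orthogonal to no nonzero vector of $M$. If $w\in\Lambda$ is orthogonal to $\ell$, then so is $w+\tau w\in M$, whence $w\in N$. Therefore
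$$\{\ell\}\times\cU_N\subset\cU\subset\cD_M\times\cU_N.$$
The composite inclusion is a homotopy equivalence. The second inclusion is an isomorphism on $\pi_1$ by general position, since the remaining walls have codimension three. Hence the first is also an isomorphism on $\pi_1$.

The $D_\delta$ are connected submanifolds of codimension two in the contractible manifold $\cD_N$. If two distinct ones meet, their roots span a negative definite plane, so the intersection has codimension four. Each $D_\delta$ therefore stays connected when the others are removed. By general position, $\pi_1(\cU_N)$ is normally generated by one meridian for each $D_\delta$. We may take the boundary of any small transverse disc centred at a point of $D_\delta$ that lies on none of the others.

The group $\Gel$ fixes $\ell$ and permutes the $D_\delta$ transitively, by Lemma~\ref{lem:euclid}(a). It is thus enough to show that $q$ kills one meridian for $\delta=e-f$.

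Put $v:=e+f$, and choose a positive vector $p\in K_\R$ orthogonal to no nonzero vector of $K$. The only roots of $N$ orthogonal to both $v$ and $p$ are $\pm\delta$. For small $t_1,t_2$, the planes
$$P(t_1,t_2):=\operatorname{span}(v+t_1\delta,\ p+t_2\delta)$$
form a transverse disc of the required kind. The involution $c$ negates $v$ and $\delta$ and fixes $p$, so
$$c\,P(t_1,t_2)=P(t_1,-t_2).$$
The projected meridian
$$\theta\longmapsto q\bigl(\ell,P(\varepsilon\cos\theta,\varepsilon\sin\theta)\bigr),\qquad-\pi\le\theta\le\pi,$$
is therefore an even function of $\theta$. It is a path followed by its reverse, and so is null-homotopic.
\end{proof}

\section{Real involutions}
\label{sec:real}

\subsection{Fixed points off the walls}
\label{subsec:fixed}

Call an involution $r\in\Gamma$ \emph{real} if both of its eigenspaces $N_+,N_-\subset N_\R$ contain vectors of positive square.

\begin{lemma}
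\label{lem:fixed}
Every real involution has a fixed point in $\cU$.
\end{lemma}

\begin{proof}
One of the eigenspaces of $r$ on $M_\R$ contains a positive line $\ell$. Choose positive vectors $p_\pm\in N_\pm$ such that any vector of $\Lambda$ orthogonal to $p_\pm$ is orthogonal to all of $N_\pm$. This is possible because it excludes only countably many proper subspaces of $N_\pm$. The plane $P:=\operatorname{span}(p_+,p_-)$ is positive, and $r$ fixes $(\ell,P)\in\cD$. A root orthogonal to $P$ would be orthogonal to $N_+\oplus N_-=N_\R$, and so would lie in $M$. As $M$ has no roots, $(\ell,P)\in\cU$.
\end{proof}

\begin{remark}
The name is explained as follows. Of $r$ and $-r$, the one in $\Orth^+(\Lambda)$ acts on $P$ as a reflection, and hence negates $\ell$. The corresponding isometry of a metric on $E$ with period $(\ell,P)$ negates the K\"ahler form, so it is an antiholomorphic involution.
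\end{remark}

\subsection{The lattice $L$}
\label{subsec:E10}

Let $\Orth(L)[2]$ be the group of isometries of $L$ that act trivially on $L/2L$. Up to the sign $-1$, the group $\Orth(L)$ is known to be generated by reflections and $\Orth(L)[2]$ by Bertini involutions \cite[Section~2]{Allcock}. The weaker statement below has a short direct proof. As in \cite{Allcock}, we write $T_{2y}$ as a product of two involutions.

\begin{lemma}
\label{lem:E10}
Each of the groups $\Orth(L)$ and $\Orth(L)[2]$ is generated by the involutions it contains.
\end{lemma}

\begin{proof}
In this proof, $e,f,c,s,T_y$ refer to the splitting $L=U\oplus E_8(-1)$. For $z\in E_8(-1)$ put $|z|^2:=-(z,z)$. Given $h\in\Orth(L)$, write
$$he=ae+bf+z,\qquad\text{so that}\quad 2ab=|z|^2.$$
If $b=0$, then $he=\pm e$. If $b\ne0$, we use that $E_8$ has covering radius one \cite[Chapter~4, Section~8.1]{CS}. There is thus $y\in E_8(-1)$ with $|z+by|\le|b|$. Applying $T_y$ to $he$ leaves $b$ unchanged and achieves
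\begin{equation}
\label{eq:halve}
|a|\le|b|/2.
\end{equation}

The subgroup of $\Orth(L)$ generated by involutions contains $c$ and $s$. It contains every $T_y=(T_yc)c$ with $y\in E_8(-1)$, and the reflection group $\Orth(E_8)$. Multiplying $h$ alternately by transvections and by $s$, we reach $b=0$ by \eqref{eq:halve}. Using $c$, we may assume $he=e$. By \eqref{eq:partner}, one more transvection brings $h$ into $\Orth(E_8)$. This settles $\Orth(L)$.

Let $B$ be generated by the involutions in $\Orth(L)[2]$. It is normal in $\Orth(L)$, and for $y\in E_8(-1)$ it contains $c$, $T_{2y}=(T_{2y}c)c$ and $sT_{2y}s$. We show that each $h\in\Orth(L)[2]$ lies in $B$, by induction on $|b|$. Here $a$ is odd and $z\in2E_8(-1)$. Hence $8$ divides $|z|^2=2ab$, and $4\mid b$.

Suppose $b\ne0$. Conjugating $h$ by $T_y$ replaces $he$ by $T_yhe$, so we may assume \eqref{eq:halve}. The inequality is strict, since $a$ is odd and $b/2$ is even. Choose $y$ with $|z+2ay|\le2|a|$. The isotropic vector
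$$sT_{2y}s\,he=ae+b'f+(z+2ay)$$
satisfies $2|ab'|\le4a^2$. So $|b'|\le2|a|<|b|$, and induction applies.

If $b=0$, we may assume $he=e$ by using $c$. Then $hf=T_xf$ with $x\in2E_8(-1)$, so we may assume $h\in\Orth(E_8)$. Now $h^2$ has finite order and is congruent to the identity modulo four. By Minkowski's lemma $h^2=1$, and thus $h\in B$.
\end{proof}

\subsection{Generation of the arithmetic group}
\label{subsec:generation}

\begin{proposition}[Generation]
\label{prop:generation}
The group $\Gamma$ is generated by real involutions.
\end{proposition}

\begin{proof}
Let $R$ be the subgroup they generate. The involutions $c$ and $cs$ are real, since they negate $e+f$ and fix $K$ pointwise. For $y\in K$, the involution $T_yc$ is real as well: by \eqref{eq:conjugate}, it is conjugate to $c$ by a rational isometry preserving $N_\Q$. Hence $\Gel\subset R$. By Lemma~\ref{lem:euclid}(b), it remains to prove $\Gamma_U\subset R$.

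An involution $h\in\Gamma_U$ fixes $e+f$ and has an eigenvector of positive square in $K_\R$. If the eigenvalue is $-1$, then $h$ is real. If it is $+1$, then $ch$ is a real involution. In either case $h\in R$.

Finally, $\Gamma_U$ is generated by involutions. An element $h\in\Gamma_U$ acts on $M\cong L(2)$ and $K\cong L(2)$ by a pair $(h_+,h_-)$ of isometries of $L$, and
$$h(0,x,0)=\tfrac12\bigl(0,\ h_+x+h_-x,\ h_+x-h_-x\bigr).$$
This formula identifies $\Gamma_U$ with the group of pairs such that $h_+\equiv h_-\pmod 2$. Since $(h_+,h_-)=(h_+,h_+)(1,h_+^{-1}h_-)$, that group is generated by a copy of $\Orth(L)$ and a copy of $\Orth(L)[2]$. Lemma~\ref{lem:E10} completes the proof.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:periods} we may identify $\cM(E)$ with $Y:=\Gamma\backslash\cU$, which is path connected by Lemma~\ref{lem:walls}. Locally $Y$ is the quotient of a ball by a finite linear group. It is therefore locally contractible and has a universal cover $\pi:\widetilde Y\to Y$.

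By Proposition~\ref{prop:folding}, the map $q$ lifts to $\widetilde q:\cU\to\widetilde Y$. Let $r$ be a real involution. Then $\widetilde q\circ r$ is another lift of $q$, and it agrees with $\widetilde q$ at the fixed point given by Lemma~\ref{lem:fixed}. As $\cU$ is connected, $\widetilde q\circ r=\widetilde q$. By Proposition~\ref{prop:generation}, $\widetilde q$ is invariant under all of $\Gamma$. It thus descends to a continuous section of $\pi$. The identity of $Y$ then factors through the simply connected space $\widetilde Y$, so
$$\pi_1(\cM(E))=\{1\}.$$

For metrics of arbitrary volume, the map $g\mapsto(\Vol(g)^{-1/2}g,\Vol(g))$ is a $\Diff(E)$-equivariant homeomorphism onto $\cR(E)\times\R_{>0}$. Their moduli space is therefore $\cM(E)\times\R_{>0}$, which is also connected and simply connected.
\end{proof}

\end{document}
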